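\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\noindent\textit{Proof: }}{\hfill$\Box$\medskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\loss}{\mathrm{loss}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{\textbf{Split Decomposition of Arbitrary Graphs:\\ a Fully-Dynamic Algorithm with Near-Linear Update Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gioan and Paul showed that the split tree of a connected distance hereditary graph can be maintained in $O(d)$ time per insertion or deletion of a vertex of degree $d$. We remove both hypotheses on the graph. We give a randomized algorithm that maintains the split trees of the components of an \emph{arbitrary} graph on at most $n$ vertices in amortized time $O((d+p+1)\log^6 n)$ per vertex modification. Here $p$ is the total order of the prime labels lying between the modified vertex and its neighbors. It is $0$ for distance hereditary graphs and at most $2n$ in general. Any vertex or edge modification thus costs $O(n\log^6 n)$, whatever the number of edges. For an explicit split tree this is optimal up to the polylogarithmic factor.
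\end{abstract}

%----------------------------------------------------------------------
\section{Introduction}

The \emph{split decomposition}, due to Cunningham~\cite{Cun82}, cuts a connected graph along complete bipartite edge cuts until every piece is a clique, a star or a \emph{prime} graph. The pieces label the nodes of a canonical tree, the \emph{split tree}. For a graph with $n$ vertices and $m$ edges, this tree can be computed in time $O(n+m)$~\cite{Dah00,CMR12}.

In the \emph{fully-dynamic} problem, vertices are inserted and deleted in an order that is not known in advance, and the split tree has to be kept up to date. Gioan and Paul~\cite{GP12} solved this problem for connected \emph{distance hereditary} (DH) graphs, whose split trees have no prime label. Their algorithm takes $O(d)$ time per modification of a vertex of degree $d$. Edge modifications of DH graphs take constant time~\cite{TC07,GP12}.

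Later work that allows prime labels is either static or restricted to a graph class. Gioan, Paul, Tedder and Corneil~\cite{GPTC14} described how the split tree of any graph changes when a vertex is added. They note that this description can be used dynamically, but their almost linear time bound is for insertions along a lexicographic breadth-first search of a graph given in advance. Paul and Rutter~\cite{PR26} made that algorithm linear on circle graphs. Crespelle and Paul~\cite{CP10} maintain the modular decomposition of a permutation graph in $O(n)$ time per modification. Korhonen and Soko{\l}owski~\cite{KS24} maintain an approximate rank decomposition of a graph of bounded rank-width in subpolynomial time per edge modification. For the split tree of an arbitrary graph, we know of no earlier fully-dynamic bound better than the $O(n+m)$ cost of recomputation. The obstacle is deletion: a prime label may have $\Theta(n^2)$ edges, and removing one of its vertices may uncover a large split tree.

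\medskip
Our main result (Theorem~\ref{th:main}) is a fully-dynamic algorithm for all graphs, connected or not. Modifying a vertex $x$ of degree $d$ takes amortized time $O((d+p+1)\log^6 n)$, where $p$ is the total order of the prime labels on the paths of the split tree from $x$ to its neighbors. The cost depends on the number of vertices of these labels and not on their number of edges. It is always $O(n\log^6 n)$, and the $O(d)$ bound of~\cite{GP12} can be kept for modifications between connected DH graphs (Corollary~\ref{cor:dh}). A term linear in $p$ cannot be avoided in general, since a vertex of degree two can change $\Omega(n)$ nodes of the tree (Proposition~\ref{prop:lower}).

The algorithm stores, with each prime label $P$, the split tree of $P-y$ for one vertex $y$, and does the same recursively for the prime labels of that tree. A deletion goes down this hierarchy, and the vertices $y$ are put back on the way up. There may be $\Omega(n)$ levels, so we cannot afford to scan the largest label of each level. What we need to know about that label is whether $y$ has become a twin or a pendant of one of its vertices. We answer this question with \emph{witnesses}, which are drawn from linear sketches and can be lost only polylogarithmically many times.

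Several ingredients are borrowed. Graph-labelled trees come from~\cite{GP12}. Theorem~\ref{th:ins} is a compact form of the incremental characterization of~\cite{GPTC14}, and we include a proof. Attaching a decremental structure to each insertion is an idea used for reachability by Roditty and Zwick~\cite{RZ16}. The sketches are the usual sampling sketches~\cite{FIS08,AGM12,KKM13}, and heavy paths and dynamic trees are those of Sleator and Tarjan~\cite{ST83}.

Our algorithm is Monte Carlo and its bounds are amortized. We do not settle whether an \emph{implicit} representation of the split tree of an arbitrary graph can be maintained in time $d\log^{O(1)}n$. The table compares the bounds.

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
graphs & modification & time & \\
\hline\hline
connected DH & vertex & $O(d)$ & \cite{GP12}\\
\hline
arbitrary & vertex or edge & $O(n+m)$, by recomputation & \cite{Dah00,CMR12}\\
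\hline\hline
arbitrary & vertex & $O((d+p+1)\log^6 n)$ & Theorem~\ref{th:main}\\
\hline
arbitrary & vertex or edge & $O(n\log^6 n)$ & Corollary~\ref{cor:general}\\
\hline
prime labels of order $\leq k$ & vertex & $O(k(d+1)\log^6 n)$ & Corollary~\ref{cor:general}\\
\hline
arbitrary, explicit tree & vertex of degree $2$ & $\Omega(n)$ & Proposition~\ref{prop:lower}\\
\hline
\end{tabular}
\end{center}

%----------------------------------------------------------------------
\section{Graph-labelled trees and split forests}

Graphs are simple. We write $|H|$ for the order of $H$, and $u\sim v$ when $u$ and $v$ are adjacent. The graph $H+(x,S)$ is obtained by adding a vertex $x$ with neighborhood $S$. The internal vertices of a tree $T$ are its \emph{nodes} and its edges are \emph{tree-edges}. For a set $S$ of leaves, $T(S)$ is the smallest subtree containing $S$.

\subsection{Graph-labelled trees}

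A \emph{side} of a connected graph is a nonempty proper set $L$ of vertices such that the edges leaving $L$ form a complete bipartite graph. The \emph{frontier} of $L$ is the set of its vertices that have a neighbor outside $L$.

\begin{definition}[\cite{GP12}]
A \emph{graph-labelled tree} is a tree in which each node carries a connected graph, its \emph{label}, whose vertices, the \emph{markers}, are in bijection with the tree-edges at that node. It \emph{represents} the following graph on its leaves: two leaves are adjacent if, at every node of the path between them, the two markers of the path are adjacent.
\end{definition}

We identify a node with its label. Each tree-edge has two \emph{extremities}, each being a marker or a leaf, and $\bar q$ denotes the extremity \emph{opposite} to $q$. Let $L(q)$ be the set of leaves separated from $q$ by its tree-edge. This set is a side, and $A(q)$ denotes its frontier. For a leaf $z$ we have $A(z)=N(z)$ and $A(\bar z)=\{z\}$. For two markers $q,r$ of a node, $A(q)$ is complete to $A(r)$ if $q\sim r$, and there is no edge between $L(q)$ and $L(r)$ otherwise. Hence
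\begin{equation}\label{eq:front}
A(\bar q)\ \mbox{ is the disjoint union of the sets $A(r)$ with $r\sim q$.}
\end{equation}

The \emph{node-join} of two adjacent nodes contracts their tree-edge, deletes its two extremities, and makes the neighbors of one extremity adjacent to those of the other. Its inverse is a \emph{node-split}. Neither operation changes the represented graph.

\subsection{Split decomposition}

A \emph{split} is a partition of the vertices into two sides having at least two vertices each. Cliques and stars are called \emph{degenerate}. A connected graph of order at least $4$ without a split is \emph{prime}. A prime graph has order at least $5$, and it has no cut vertex, no pendant vertex and no twins.

A \emph{degenerate join} is the node-join of two cliques, or of two stars along a tree-edge exactly one extremity of which is a centre. A graph-labelled tree is \emph{reduced} if its nodes have degree at least $3$ and no degenerate join applies.

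\begin{theorem}[\cite{Cun82}, in the form given in \cite{GP12}]\label{th:cun}
Every connected graph $Q$ is represented by a unique reduced graph-labelled tree $ST(Q)$ whose labels are prime or degenerate. The sides of $Q$ are the sets $L(q)$ together with the sets $L(U)=\bigcup_{q\in U}L(q)$, where $U$ is a nonempty proper set of markers of a degenerate node.
\end{theorem}

For $|Q|\leq 2$ the \emph{split tree} $ST(Q)$ has no node. The \emph{split forest} $SF(G)$ consists of the split trees of the components of $G$. For a vertex $x$, let $T[x]$ be the subtree of $SF(G)$ spanned by $x$ and its neighbors. Let $p(x)$ be the sum of the orders of the prime nodes of $T[x]$.

\begin{lemma}[see \cite{GP12}]\label{lem:size}
If $x$ has degree $d$, then $T[x]$ has $O(d)$ tree-edges. An extremity $q$ satisfies $x\in A(q)$ if and only if $x\in L(q)$ and the tree-edge of $q$ lies in $T[x]$.
\end{lemma}

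\begin{proof}
The second statement is the definition of a frontier. Root $T[x]$ at $x$. By (\ref{eq:front}), a node with a single child is entered through a marker of degree one. It is therefore a star that is left through its centre. Two such nodes are not consecutive, because the tree is reduced. As the rooted tree has $d$ childless vertices, the bound follows.
\end{proof}

The \emph{weight} of a node $u$ is $\omega(u)=|u|-2$. In a tree with $\ell\geq2$ leaves the weights add up to $\ell-2$. In particular $p(x)\leq 2|G|$.

\begin{lemma}\label{lem:rest}
Let $g$ be a node of a split forest with $\ell$ leaves. Apart from the leaves adjacent to $g$ and their opposites, the forest has $O(\ell-|g|+1)$ nodes, markers and leaves.
\end{lemma}

\begin{proof}
The nodes $u\neq g$ have total weight at most $\ell-|g|$, and $|u|\leq3\omega(u)$. The markers of $g$ that are not opposite to leaves lead to distinct nodes, so there are at most $\ell-|g|$ of them. Hence at most $2(\ell-|g|)$ leaves are not adjacent to $g$.
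\end{proof}

%----------------------------------------------------------------------
\section{Split tree characterizations of vertex modifications}

\subsection{Adding a vertex}

Let $Q$ be a connected graph with $|Q|\geq2$, let $T=ST(Q)$, and let $S\subseteq V(Q)$ be nonempty. Following~\cite{GPTC14}, a side $L$ is \emph{empty} if $S\cap L=\emptyset$, \emph{perfect} if $S\cap L$ is its frontier, and \emph{mixed} otherwise. Empty and perfect sides are \emph{uniform}. The \emph{state} of an extremity $q$ is that of $L(q)$.

Singletons are uniform. If $L(q)\subseteq L(q')$, then by (\ref{eq:front}) the set $A(q')\cap L(q)$ is either empty or equal to $A(q)$. So if $q$ is mixed, then $q'$ is mixed. We call this \emph{monotonicity}.

\begin{definition}
The \emph{core} is the set of nodes all of whose markers have mixed opposites. A degenerate node has two \emph{groups} of markers. The group $\Gamma_1$ consists of the perfect markers other than the centre of a star. The group $\Gamma_0$ consists of the other uniform markers.
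\end{definition}

\begin{lemma}\label{lem:core}
\begin{enumerate}
\item A tree-edge has two mixed extremities if and only if it joins two nodes of the core. The core is empty or is a subtree of $T(S)$.
\item Let $U$ be a set of markers of a degenerate node $u$, with $2\leq|U|<|u|$. Then $L(U)$ is uniform if and only if $U$ is contained in a group.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $q$ and $\bar q$ are mixed, then both are markers, and by monotonicity both their nodes are in the core. The converse holds by definition. By monotonicity again, every tree-edge on the path between two core nodes has two mixed extremities. A core node has at least two non-empty markers, so it lies in $T(S)$.

2. If $U$ contains no centre, the frontier of $L(U)$ is $\bigcup_{q\in U}A(q)$. Then $L(U)$ is uniform exactly when the markers of $U$ are all empty or all perfect. If $U$ contains the centre $c$, the frontier is $A(c)$. Then $L(U)$ is uniform exactly when $c$ is uniform and the other markers of $U$ are empty.
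\end{proof}

\begin{theorem}[Vertex incremental characterization, after \cite{GPTC14}]\label{th:ins}
The split tree of $Q+(x,S)$ is obtained from $T$ as follows.
\begin{itemize}
\item[(a)] If the core is empty, some tree-edge with an end in $T(S)$ has two uniform extremities. Subdivide it by a node of degree $3$ adjacent to $x$. This node is a clique if both extremities are perfect, and otherwise a star whose centre leads to $S$. Then apply the possible degenerate joins.
\item[(b)] If the core is a single degenerate node, node-split it into its two groups and treat the new tree-edge as in (a).
\item[(c)] Otherwise \emph{clean} the core: at each degenerate core node, split off every group that has at least two markers. Join the core into one node, and add to it a marker for $x$ adjacent to the perfect markers. The resulting label $P$ is prime. The cleaned core, with its outgoing tree-edges ending in leaves, is $ST(P-x)$.
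\end{itemize}
\end{theorem}

\begin{proof}
(a) No tree-edge has two mixed extremities. Suppose that each has exactly one, and direct it towards its mixed side. A sink cannot be a leaf, so it is a core node, a contradiction. Hence some tree-edge $e$ has two uniform extremities. If both are perfect, $e$ lies in $T(S)$. Otherwise, by monotonicity, we may replace $e$ by the first tree-edge of the path that leaves $T(S)$ and ends with $e$. The new tree represents $Q+(x,S)$ and is reduced, so Theorem~\ref{th:cun} applies.

(b) By Lemma~\ref{lem:core}.1 all markers of the node are uniform. If one group contained all the markers but at most one, some marker would have a uniform opposite by Lemma~\ref{lem:core}.2. So both groups have at least two markers, and the new tree-edge has two uniform extremities.

(c) As in (b), at least two markers lie outside any group of a core node, so the node-splits are legitimate. The marker that replaces a group belongs to that same group, and the node stays in the core. After cleaning, each group has at most one marker, and the markers of the outgoing tree-edges are uniform. So the final tree represents $Q+(x,S)$. Cleaning changes neither the type of a node nor whether a remaining marker is a centre. Hence the cleaned core is reduced, and it equals $ST(P-x)$.

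Suppose that $P$ has a split, and let $B$ be its part not containing $x$. Then $B$ is a uniform side of $P-x$ and $|B|\geq2$. By Theorem~\ref{th:cun}, either $B=L(\bar q)$ for a marker $q$ of a prime core node, or $B=L(U)$ for at least two markers $U$ of a cleaned degenerate node. The first case contradicts the definition of the core, and the second contradicts Lemma~\ref{lem:core}.2. As $|P|\geq5$, the label $P$ is prime. The final tree is therefore reduced.
\end{proof}

In all three cases, the prime nodes outside the core remain nodes. With at most one exception, the tree-edges that do not join two core nodes remain tree-edges.

If $x$ has neighbors in several components $Q_1,\dots,Q_j$ of a graph, we first add $x$ to each of them separately. We then \emph{glue} the $j$ trees: the copies of the leaf $x$ are replaced by one star whose centre is opposite to $x$. Since $x$ is not a cut vertex of $Q_i+x$, no copy was opposite to a centre. So the result is reduced.

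\subsection{Removing a vertex}

Let $z$ be a leaf of $T=ST(Q)$, with $|Q|\geq3$. A marker $q$ is \emph{lost} if $A(q)=\{z\}$.

\begin{proposition}\label{prop:del}
The lost markers are $\bar z$ and, if $\bar z$ is the centre of a star $u$, the markers opposite to the other markers of $u$. The forest $SF(Q-z)$ is obtained as follows.
\begin{enumerate}
\item Delete $z$, the lost markers, and the star $u$ if there is one.
\item Replace each prime node $w$ that has lost a marker $s$ by $ST(w-s)$.
\item Suppress the nodes of degree $2$ and apply the possible degenerate joins.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{eq:front}), a lost marker other than $\bar z$ is opposite to a marker whose only neighbor is lost. That neighbor is the centre of a star. Since $T$ is reduced, $\bar z$ is the only lost marker that can be a centre. This proves the first statement. It also shows that all the remaining labels are connected, because prime graphs have no cut vertex. The final forest represents $Q-z$, is reduced, and has prime or degenerate labels.
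\end{proof}

%----------------------------------------------------------------------
\section{Records of prime graphs}

From now on $G$ is the dynamic graph. It is initially empty, never has more than $n$ vertices, and undergoes at most $n^c$ modifications, for a constant $c$. We use a word RAM with words of $\Theta(\log n)$ bits.

\subsection{Tokens and sketches}

Each insertion creates a new \emph{token}, namely the inserted vertex. The token continues to exist after the vertex is deleted. We keep a dictionary of all the edges ever inserted, so the adjacency of two tokens can be tested in $O(\log n)$ time.

\begin{definition}
A \emph{token assignment} $\tau$ of a graph $H$ gives its vertices pairwise disjoint nonempty sets of tokens, such that:
\begin{enumerate}
\item all these tokens were present in $G$ at a common time;
\item for $z\neq z'$, a token of $\tau(z)$ is adjacent to a token of $\tau(z')$ if and only if $z\sim z'$.
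\end{enumerate}
If $T$ is the split tree or split forest of $H$, the set \emph{induced} on an extremity $q$ is $\tau_T(q)=\bigcup_{z\in A(q)}\tau(z)$.
\end{definition}

The graph $G$ has the assignment $\tau(z)=\{z\}$. The induced sets form a token assignment of each label.

Sets of tokens are stored only as \emph{sketches}. A token has a positive identifier and a random fingerprint of $\Theta(\log n)$ bits, which together form its \emph{code}. There are $b=O(\log^2n)$ \emph{buckets} $(i,j)$, with $1\leq i\leq\Theta(\log n)$ and $1\leq j\leq\lceil\log_2 8n\rceil$. Independently for each $i$, a token enters at most one bucket $(i,j)$, and it enters $(i,j)$ with probability $2^{-j}$. The sketch of a set $X$ holds, for each bucket, the exclusive-or of the codes of the tokens of $X$ in that bucket. So the sketch of $X\sd X'$ is the exclusive-or of the sketches of $X$ and $X'$.

To \emph{read} $X$ is to list the buckets whose entry is the code of a token, along with these tokens. The reading is \emph{correct} if it lists exactly the buckets that contain a single token of $X$, and lists at least one when $X\neq\emptyset$.

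\begin{lemma}\label{lem:sketch}
For any constant $c'$, the hidden constants can be chosen so that the reading of a fixed set $X$ with $|X|\leq2n$ is correct with probability at least $1-n^{-c'}$.
\end{lemma}

\begin{proof}
Let $X\neq\emptyset$, and choose $j$ with $2|X|\leq2^j<4|X|$. For each $i$, the bucket $(i,j)$ contains exactly one token of $X$ with probability $|X|2^{-j}(1-2^{-j})^{|X|-1}\geq1/8$. A bucket containing several tokens of $X$ is listed only if the fingerprints of a certain nonempty set of tokens have exclusive-or zero. This has probability $n^{-\Theta(1)}$.
\end{proof}

Reading lets us pick a token from a set, and test whether two sets are equal. \emph{Until the proof of Theorem~\ref{th:main}, we assume that all readings are correct.} We measure work in \emph{steps} of $O(\log^3n)$ time. One step suffices for $O(\log n)$ additions of sketches, or for a reading followed by a dictionary search for each listed token.

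A \emph{witness} of a nonempty set $D$ is a token of $D$ together with a bucket containing no other token of $D$.

\begin{lemma}\label{lem:witness}
Consider a family of sets, each with a witness. Suppose that a set $B$ is removed from all of them, and that each of them either contains $B$ or is disjoint from $B$. Then every witness that disappears is a token listed by reading $B$, and the other witnesses remain valid. If lost witnesses are renewed by reading, then over any sequence of such removals a set loses its witness at most $b$ times.
\end{lemma}

\begin{proof}
If the witness $z$ of $D$ lies in $B$, then $B\subseteq D$, so $z$ is also the only token of $B$ in its bucket. After the removal, this bucket is disjoint from $D$ for ever. So each bucket serves $D$ at most once.
\end{proof}

\begin{lemma}[Propagation]\label{lem:prop}
Let $q$ be a marker of a node $u$ of $T$, and suppose that adjacency in $u$ can be tested in one step. If $\tau_T(r)$ and $\tau_T(\bar r)$ are known for all the other markers $r$ of $u$, then $\tau_T(q)$ and $\tau_T(\bar q)$ can be computed in $O(|u|)$ steps.
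\end{lemma}

\begin{proof}
Equation (\ref{eq:front}) gives $\tau_T(\bar q)$. Applied to a neighbor $r_0$ of $q$, it gives $\tau_T(q)$ as $\tau_T(\bar r_0)$ minus the sets $\tau_T(r)$ with $r\sim r_0$ and $r\neq q$.
\end{proof}

\subsection{Records}

\begin{definition}\label{def:record}
A \emph{record} of a prime graph $P$ consists of the following.
\begin{enumerate}
\item A token assignment $\tau_P$. For each vertex $q$ we store one token of $\tau_P(q)$, the sketch of $\tau_P(q)$, and the sketch of $\nu_P(q)=\bigcup_{r\sim q}\tau_P(r)$.
\item A vertex $y$, the \emph{apex}, and the tree $T_P=ST(P-y)$, whose leaves carry $\tau_P$. Each prime node of $T_P$ has its own record. These records are the \emph{children} of $P$.
\item For each vertex $q\neq y$, a witness for each of the two sets
\[
D_0(q)=\nu_P(y)\setminus\tau_P(q),\qquad
D_1(q)=\bigl(\nu_P(y)\sd\nu_P(q)\bigr)\setminus\bigl(\tau_P(q)\cup\tau_P(y)\bigr).
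\]
A dictionary maps each token to the sets that it witnesses.
\item A \emph{date}, which is larger than the dates of the children.
\end{enumerate}
\end{definition}

The edges of $P$ are not stored: adjacency in $P$ is tested on the stored tokens. Knowing whether $q\sim y$, we obtain the sketches of $D_0(q)$ and $D_1(q)$ from those of item~1 by a few additions. For $S=N_P(y)$, the side $L(q)$ of the leaf $q$ of $T_P$ is empty if and only if $D_0(q)=\emptyset$. It is perfect if and only if $D_1(q)=\emptyset$. As $P$ has no pendant vertex and no twins, both sets are nonempty.

Every record $P$ is a node of a \emph{host} $T$, which is either $SF(G)$ or the tree of its parent. We do \emph{not} require that $\tau_P$ agree with the sets induced by the host. A marker $q$ of $P$ is \emph{stale} if $\tau_P(q)\neq\tau_T(q)$, and $\st(P)$ is the number of stale markers.

\paragraph{Pointers and threads.}
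A vertex $q\neq y$ of $P$ is both a marker of the host and a leaf of $T_P$. It is stored as one object, with a pointer to its opposite in each tree. Each node of $T_P$ lists separately its markers that are not opposite to leaves. So $T_P$ can be traversed while skipping the leaves adjacent to a chosen node.

If the leaf $q$ of $T_P$ is opposite to a marker $m$ of a child of $P$, we say that $m$ \emph{precedes} $q$. This relation arranges the vertices of all the records into disjoint sequences, the \emph{threads}, along which dates increase. The sketches of the sets $\nu$ of one thread are kept in a balanced tree with lazy additions. In $O(1)$ steps we can read or write an entry, split or concatenate threads, or add a sketch to all the entries of a thread between two dates. Whenever a pointer to an opposite changes, the lists and threads are updated accordingly, in $O(1)$ steps and without altering any entry.

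\paragraph{Creating a record.}
Let $T$ be a split tree whose leaves carry tokens and whose prime nodes have records. Suppose that we add a vertex $y$, with token set $\tau(y)$ and neighborhood $S$. Let $Y$ be the set of tokens of $S$, and $Y(q)$ the set of tokens of $S\cap L(q)$. The sketches of the sets $Y(q)$ are obtained by summing over subtrees and using $Y(\bar q)=Y\sd Y(q)$. The extremity $q$ is empty if $Y(q)=\emptyset$, and perfect if $Y(q)=\tau_T(q)$. So the induced sets determine the states and the core.

In case (c) of Theorem~\ref{th:ins}, the new label $P$ receives a record with apex $y$. Its tree $T_P$ is the cleaned core, in which the prime nodes keep their records. We put $\tau_P(y)=\tau(y)$ and $\nu_P(y)=Y$. For the marker $q$ of an outgoing tree-edge, we put $\tau_P(q)=\tau_T(q)$. The set $\nu_P(q)$ is $\tau_T(\bar q)$, together with $\tau(y)$ if $q$ is perfect. Stored tokens and witnesses are found by reading. This takes $O(|P|)$ steps. Note that:
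\begin{equation}\label{eq:fresh}
\mbox{$P$ has no stale marker, and the sets induced on the prime nodes of the core do not change.}
\end{equation}

%----------------------------------------------------------------------
\section{The vertex fully-dynamic algorithm}

Throughout this section, $x$ is the modified vertex, $d$ is its degree, and $p=p(x)$. The last two are taken in the graph that contains $x$. Modifications of a component with at most two vertices take $O(1)$ steps and are ignored.

\paragraph{Data-structure.}
We store the forest $SF(G)$, the sketch of $A(q)$ for every extremity $q$, and a record for every prime node. A degenerate node has a type, a degree, possibly a centre, and a concatenable balanced tree of markers.

We also replace each node by a path on its markers, and keep the resulting forest in the dynamic trees of~\cite{ST83}. In $O(\log n)$ time we can then identify the tree containing a leaf, or find the first tree-edge on the path from a node to a leaf. Within the same time we can move a marker, add or remove a tree-edge, or perform a degenerate join.

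\subsection{Vertex-insertion}

We partition the neighborhood of $x$ according to the components of $G$. For each part $S$, lying in a split tree $T$, we proceed as follows.
\begin{enumerate}
\item Compute $T(S)$ by walking from each leaf of $S$ towards a fixed leaf of $S$, stopping at the first node already visited.
\item Compute the states of both extremities of the following tree-edges: those of $T(S)$; those at a prime node of $T(S)$; and, at each degenerate node of $T(S)$, those of the centre and of one other empty marker, when they exist. The empty markers of a degenerate node other than its centre all have opposites in the same state. So this determines the core and, in case (a) of Theorem~\ref{th:ins}, a suitable tree-edge.
\item Apply Theorem~\ref{th:ins}. To split off $\Gamma_1$, move its markers to a new node. To split off $\Gamma_0$, move the markers outside it. In both cases only non-empty markers are moved, and the frontiers of the new tree-edge follow from Lemma~\ref{lem:prop}. In case (c), create a record whose date is the current time.
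\end{enumerate}
Finally we glue the trees if there are several, and add $x$ to the frontiers given by Lemma~\ref{lem:size}. The frontiers of the tree-edges created by subdivision or gluing are obtained from known frontiers, $\{x\}$ and the parts $S$ by additions.

\begin{lemma}[Vertex insertion]\label{lem:insert}
An insertion takes $O(d+p+1)$ steps.
\end{lemma}

\begin{proof}
The cores have $O(p)$ tree-edges and their prime nodes have total order $O(p)$, since each core is joined into a prime node of $T[x]$. Every other prime node of a tree $T(S)$ is a node of $T[x]$. With at most one exception per part $S$, every other tree-edge of $T(S)$ is a tree-edge of $T[x]$. By Lemma~\ref{lem:size}, we thus examine $O(d+p)$ extremities in all. The last traversal of $T[x]$ has the same cost.
\end{proof}

\subsection{Vertex-deletion}

We first traverse $T[x]$ and remove $x$ from the frontiers that contain it. We then apply Proposition~\ref{prop:del}. The only difficulty is to compute $ST(P-s)$, with its records, for each prime node $P$ that loses a marker $s$. Once this is done, the frontiers of the new tree-edges follow from Lemma~\ref{lem:prop}. Apart from the computation of the trees $ST(P-s)$, the deletion takes $O(d+p+1)$ steps.

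\paragraph{Hit records.}
A prime node of $SF(G)$ that loses a marker is \emph{hit} at that marker. Recursively, let $P$ be hit at a vertex $s$ other than its apex. Then every child of $P$ that loses a marker when the leaf $s$ is removed from $T_P$ is \emph{hit} at that marker. Let $\mu$ be the total weight of the records that are hit at a stale marker, staleness being measured before the deletion.

If a hit record $P$ has hit children, choose one, $w$, of maximum weight. We \emph{link} $P$ to $w$ unless the marker $s'$ at which $w$ is hit is stale. This is tested by comparing $\tau_w(s')$ with $\tau_P(s)$. The links partition the hit records into paths. Put
\[
k(P)=\omega(P)-\omega(w)\ \mbox{ if $P$ is linked to $w$,}\qquad k(P)=\omega(P)\ \mbox{ otherwise.}
\]
The weights of the nodes of $T_P$ add up to $\omega(P)-1$. So $k(P)\geq1$, and by Proposition~\ref{prop:del} the hit children of $P$ are found in $O(k(P))$ steps.

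\begin{lemma}\label{lem:paths}
The sum of $k(P)$ over the hit records is at most $\mu+O(p\log n)$.
\end{lemma}

\begin{proof}
Along a path, the sum telescopes to the weight of the top record. A top record is a node of $T[x]$, or is hit at a stale marker, or is \emph{light}, meaning that it is a hit child that was not chosen. The first two kinds contribute at most $p+\mu$.

A set of records below the nodes of $T[x]$, none of which is an ancestor of another, has total weight at most $p$. This applies to the light records that have a given number of light ancestors. A light record has at most half the weight of its parent, so that number is at most $\log_2 n$.
\end{proof}

\paragraph{First pass: correcting the neighborhoods.}
In each record $P$ hit at $s$, we must remove $\tau_P(s)$ from $\nu_P(q)$ for every $q\sim s$. Let $P_1,\dots,P_r$ be a path of linked records, from bottom to top, and let $P_i$ be hit at $s_i$. By the choice of the links, all the sets $\tau_{P_i}(s_i)$ are equal to one set $B$.

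We enumerate the vertices $q\neq s_i$ of each $P_i$ that are not preceded by a vertex of $P_{i-1}$; for $i=1$ this means all $q\neq s_1$. If $q\sim s_i$, we add the sketch of $B$ to the thread of $q$, from $q$ up to the date of $P_r$.

\begin{lemma}\label{lem:pass1}
The first pass makes exactly the required corrections, in $O(k(P))$ steps per hit record $P$.
\end{lemma}

\begin{proof}
Suppose that $m\in P_{i-1}$ precedes $q\in P_i$. In $T_{P_i}$ we have $A(m)=\{q\}$ and $A(s_{i-1})=\{s_i\}$. Hence $m=s_{i-1}$ if and only if $q=s_i$. Otherwise, $m\sim s_{i-1}$ if and only if $q\sim s_i$. So the required correction is constant along each segment of a thread inside the path, and we treat each segment once, from its first vertex. By Lemma~\ref{lem:rest}, the enumeration in $P_i$ takes $O(k(P_i))$ steps.
\end{proof}

\paragraph{Second pass: restructuring.}
The following procedure is called on a record $P$ with apex $y$ that is hit at $s$. It replaces the node $P$, in its host, by the tree $ST(P-s)$ with records for all its prime nodes. The records that it creates take the date of $P$.

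\begin{enumerate}
\item If $s=y$, discard the record of $P$, substitute $T_P$ for the node $P$, and stop.

\item Remove the leaf $s$ from $T_P$ by Proposition~\ref{prop:del}, calling the procedure on the hit children. This gives the forest $F=SF(P-y-s)$, whose leaves carry $\tau_P$. As $P-s$ is connected, every component of $F$ contains a neighbor of $y$.

\item Let $g$ be a prime node of $F$ of maximum weight, and let $C$ be its component. The leaves adjacent to $g$ are \emph{hidden}. Discard the witnesses of all the other vertices of $P$. If $F$ has no prime node, there is no $C$, no leaf is hidden, and we put $\omega(g)=0$.

\item Traverse each component other than $C$ completely. At a leaf $q$ we know $\tau_F(\bar q)=\tau_P(q)$ and $\tau_F(q)=\nu_P(q)\setminus\tau_P(y)$. Lemma~\ref{lem:prop} gives the other induced sets. Add $y$ to the component by Theorem~\ref{th:ins}, creating a record in case (c).

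\item Let $B'$ be the set of tokens of the neighbors of $y$ outside $C$. Use Lemma~\ref{lem:witness} to renew the witnesses lost through the removal of $\tau_P(s)$. Then remove $B'$ from $\nu_P(y)$ and renew the witnesses again. Note every set $D_0(q)$ or $D_1(q)$ that has become empty.

\item In $C$, propagate towards $g$ to compute the induced sets and the states of all tree-edges except those of the hidden leaves. Here $Y=\nu_P(y)$. A hidden leaf is mixed exactly when both its sets are nonempty. So we now know the core of $C$.
\begin{itemize}
\item[(i)] If $g$ is in the core, apply Theorem~\ref{th:ins}(c) and \emph{reuse} the record of $P$ for the new label. The apex and the hidden leaves are left as they are. The other vertices of the new label are created as in Section~4.2.
\item[(ii)] If $g$ is not in the core, treat $C$ as in item~4.
\end{itemize}

\item Glue the trees if there are several. Connect the result to the host in place of the vertices of $P$ that were not kept. Discard the record of $P$ unless it was reused.
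\end{enumerate}

Let $\loss(P)$ be $\omega(P)$ minus the largest weight of a record created or reused by this call, not counting its recursive calls. If there is no such record, put $\loss(P)=\omega(P)$. Let $\Lambda$ be the sum of $\loss(P)$ over the hit records.

\begin{lemma}[Vertex deletion]\label{lem:delete}
The second pass is correct. Apart from the renewal of witnesses, a deletion takes $O(d+1+p\log n+\mu+\Lambda)$ steps.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:del} and Theorem~\ref{th:ins}, the procedure builds $ST(P-s)$, provided that items 5 and 6 are justified. Let $q$ be hidden. Each of $D_0(q)$ and $D_1(q)$ is a union of sets $\tau_P(r)$, so it contains $\tau_P(s)$ or is disjoint from it. It contains $B'$, because $q$ has no neighbor in the other components. So Lemma~\ref{lem:witness} applies. After item~5, the two sets are those of the graph formed by $y$ and the leaves of $C$. They therefore give the state of the leaf $q$.

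In item 6(i), every vertex $r\neq y$ of the new label stands for a uniform side $L(r)$ of $C$, and receives the tokens of the frontier of $L(r)$. Both $y$ and any hidden leaf outside $L(r)$ are adjacent either to exactly that frontier or to no vertex of $L(r)$. Hence $\nu_P(y)$, and the sets $\tau_P(q)$, $\nu_P(q)$, $D_0(q)$ and $D_1(q)$ of each hidden leaf $q$, are already right for the new label. The opposites of a hidden leaf do not change in either tree, so neither does its thread. The reused record is thus the one that would have been created from scratch, up to the choice of stored tokens and witnesses. In particular it satisfies (\ref{eq:fresh}).

We now bound the cost of one call, without its recursive calls. If $s=y$, it is $O(\omega(P))=O(\loss(P))$. Let $s\neq y$. The degenerate nodes handled in item~2 have total weight at most $\omega(P)-\omega(g)$. All the joins of that item can be made in one traversal of these nodes, and $g$ is found by visiting the nodes of $F$ without their leaves. Except in item 6(ii), the rest of the work avoids the hidden leaves. By Lemma~\ref{lem:rest}, all this takes $O(\omega(P)-\omega(g))$ steps.

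If $P$ is linked to $w$, then the records created or reused by the call on $w$ are nodes of $F$. Hence $\omega(g)\geq\omega(w)-\loss(w)$, that is,
\[
\omega(P)-\omega(g)\leq k(P)+\loss(w).
\]
If $P$ is not linked to a child, then $\omega(P)-\omega(g)\leq k(P)$.

Item 6(ii) costs $O(\omega(g))$ further steps. In that case $g$ is a node of $ST(P-s)$ distinct from the new records. The weights of that tree add up to $\omega(P)-1$, so $\omega(g)\leq\loss(P)$. We conclude by summing over the hit records, using Lemmas~\ref{lem:paths} and~\ref{lem:pass1}.
\end{proof}

\subsection{Amortized analysis}

It remains to pay for $\Lambda$ and $\mu$. We use two potentials, with sums taken over all the records:
\[
\Phi=\sum_P\omega(P)\log_2\bigl(2\omega(P)\bigr),\qquad
\Psi=\sum_P\omega(P)\,\st(P).
\]

\begin{lemma}\label{lem:phi}
An insertion increases $\Phi$ by $O(p\log n)$. A deletion decreases $\Phi$ by at least $\Lambda$.
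\end{lemma}

\begin{proof}
The records created by an insertion are nodes of $T[x]$, which gives the first statement. A call on a record of weight $a$ replaces it by records of weights $a_1\geq a_2\geq\dots$, whose sum is at most $a$. Put $a_1=0$ if there is none. For $i\geq2$ we have $2a_i\leq a$. So $\Phi$ decreases by at least
\[
a\log_2(2a)-a_1\log_2(2a)-(a-a_1)\log_2a=a-a_1,
\]
which is the loss of the call.
\end{proof}

\begin{lemma}\label{lem:psi}
An insertion increases $\Psi$ by at most $p$. A deletion increases $\Psi$ by at most $2p+\Lambda-\mu$.
\end{lemma}

\begin{proof}
For a split forest $F$ whose leaves carry tokens, let $\Psi(F)$ be the contribution of its prime nodes, with $F$ as their host, and of all their descendants.

\emph{Adding a vertex $y$ to $F$.} By (\ref{eq:fresh}), the new records and the prime nodes of the cores add nothing to the potential. Any other prime node has at most one marker whose induced set changes, namely a marker whose frontier gains $y$. For an insertion in $G$, the nodes concerned lie in $T[x]$, which proves the first statement.

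Now consider a call on $P$ with $s\neq y$. Write $T'_P=ST(P-s)$ for its result, with leaves carrying $\tau_P$, and let $F_P$ be the forest of item~2. The prime nodes of $F_P$ outside the cores are nodes of $T'_P$ distinct from the new records. Their total weight is therefore at most $\loss(P)$, and
\begin{equation}\label{eq:add}
\Psi(T'_P)\leq\Psi(F_P)+\loss(P).
\end{equation}
For a call with $s=y$, we simply have $T'_P=T_P$.

\emph{Removing a leaf $z$ from a host $T$, which gives a forest $F$.} A prime node that is not hit has at most one marker whose induced set changes, namely a marker whose frontier contains $z$. Let $e(T)$ be the total weight of the prime nodes that are not hit and have such a marker.

Let $w$ be a node of $T$ that is hit at $s'$. Put $\varepsilon_w=1$ if $s'$ is stale, and $\varepsilon_w=0$ otherwise. The sets induced on the other markers of $w$ do not change. Let $u$ be a prime node of $T'_w$. The trees $T'_w$ and $F$ induce the same set on a marker of $u$, unless its side in $T'_w$ contains a stale marker of $w$. Each of the $\st(w)-\varepsilon_w$ remaining stale markers of $w$ lies in the side of exactly one marker of $u$. Moreover the weights of the nodes $u$ add up to at most $\omega(w)$. So the records inside $T'_w$ contribute to $\Psi(F)$ at most $\Psi(T'_w)+\omega(w)(\st(w)-\varepsilon_w)$. On the other hand, $w$ and its descendants contributed $\Psi(T_w)+\omega(w)\st(w)$ to $\Psi(T)$. Therefore
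\begin{equation}\label{eq:rem}
\Psi(F)-\Psi(T)\leq e(T)+\sum_{w}\bigl(\Psi(T'_w)-\Psi(T_w)-\varepsilon_w\,\omega(w)\bigr),
\end{equation}
where $w$ ranges over the hit nodes of $T$.

Apply (\ref{eq:rem}) to $SF(G)$, and expand each difference $\Psi(T'_w)-\Psi(T_w)$ recursively by (\ref{eq:add}) and (\ref{eq:rem}). The losses add up to at most $\Lambda$, and the terms $\varepsilon_w\omega(w)$ add up to $\mu$. We have $e(SF(G))\leq p$. The other terms $e(T_P)$ count children of hit records that are not hit themselves. None of these children is an ancestor of another, so their total weight is at most $p$.
\end{proof}

Putting these lemmas together gives the main result.

\begin{theorem}[Vertex fully-dynamic split decomposition]\label{th:main}
Let $c\geq1$ be a constant. There is a randomized algorithm that maintains the split forest of an arbitrary graph with at most $n$ vertices, initially empty, under any sequence of at most $n^c$ vertex insertions and deletions. With probability at least $1-n^{-c}$, all the forests are correct and the amortized time for modifying a vertex $x$ of degree $d$ is
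\[
O\bigl((d+p(x)+1)\log^6n\bigr).
\]
The forest and the types of its nodes are stored explicitly, and adjacency in a prime label is tested in $O(\log n)$ time. Each modification may depend on the earlier forests.
\end{theorem}

\begin{proof}
Assume first that all readings are correct. Take as potential a sufficiently large constant multiple of $\Psi+2\Phi$. It is nonnegative and initially zero. By Lemmas~\ref{lem:phi} and~\ref{lem:psi}, a deletion changes $\Psi+2\Phi$ by at most $2p-\mu-\Lambda$, and an insertion increases it by $O(p\log n)$. With Lemmas~\ref{lem:insert} and~\ref{lem:delete}, a modification thus takes $O(d+1+p\log n)$ amortized steps, apart from the renewal of witnesses.

Each step creates $O(1)$ witnessed sets. By Lemma~\ref{lem:witness}, each of them is renewed at most $b=O(\log^2n)$ times before it is discarded, at $O(1)$ steps per renewal. As a step takes $O(\log^3n)$ time, the time bound follows.

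For the probability, break all ties by a fixed rule that does not involve the sketches. Fix the random choices of the adversary, and consider the ideal execution in which the token sets are known exactly. Its modifications, forests, records and token sets do not depend on the buckets or the fingerprints. Indeed stored tokens and witnesses are used only to test adjacency and emptiness.

Collect all the sets that this execution might read, including every $D_0(q)$ and $D_1(q)$ at every moment. There are $n^{O(1)}$ of them. Each is contained in the tokens of at most two assignments, so it has at most $2n$ elements. By Lemma~\ref{lem:sketch} and a union bound, all their readings are correct with probability at least $1-n^{-c}$. In that event the real execution coincides with the ideal one.
\end{proof}

%----------------------------------------------------------------------
\section{Edge modifications, restricted classes and optimality}

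The two corollaries hold in the setting of Theorem~\ref{th:main}, with the same probability.

\begin{corollary}\label{cor:general}
The split forest of an arbitrary graph can be maintained in $O(n\log^6n)$ amortized time per insertion or deletion of a vertex or an edge. If all prime labels have order at most $k$, where $k\geq1$, a vertex modification takes $O(k(d+1)\log^6n)$ amortized time.
\end{corollary}

\begin{proof}
We have $d+p(x)\leq3n$, and $p(x)=O(kd)$ by Lemma~\ref{lem:size}. To modify an edge, list the neighbors of one of its ends $x$ by traversing $T[x]$. Then delete $x$ and insert it again with its new neighborhood.
\end{proof}

The logarithmic factors can be avoided on the graphs treated in~\cite{GP12}. We use the following result of that paper. Given the split tree of a connected DH graph, one can test in $O(d)$ time whether a vertex modification involving $d$ edges yields a connected DH graph, and if so update the tree in $O(d)$ time.

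\begin{corollary}\label{cor:dh}
The split forest of an arbitrary graph can be maintained so that a vertex modification between two connected DH graphs takes $O(d)$ expected time, and any other vertex modification takes $O(n\log^6n)$ expected amortized time.
\end{corollary}

\begin{proof}
Implement the dictionary of edges by hashing. While the graph is connected and DH, run the algorithm of~\cite{GP12} and update only that dictionary.

When a modification is about to leave the class, build the data-structure of Section~5 for the current tree. There is no prime node, hence no record, and the potential is zero. The frontier sketches are computed from (\ref{eq:front}) by one bottom-up and one top-down traversal, in $O(n)$ steps. Continue with our algorithm until the graph is connected and DH again. At that point no record is left, and the tree is converted back in $O(n)$ time. Each conversion is charged to a modification that leaves or enters the class.
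\end{proof}

\begin{proposition}\label{prop:lower}
An algorithm that maintains the split tree by creating and destroying its nodes needs $\Omega(n)$ amortized time per modification. This holds even for connected graphs of maximum degree $2$.
\end{proposition}

\begin{proof}
The split tree of a path on $n-1$ vertices has $n-3$ nodes, all stars of degree $3$. For $n\geq5$, adding a vertex $x$ adjacent to both ends gives a cycle. This cycle is prime, so its split tree has a single node and $p(x)=n$. When $x$ is alternately inserted and deleted, every modification creates or destroys at least $n-4$ nodes.
\end{proof}

For an explicit split tree, the bound $O(n\log^6n)$ is therefore optimal up to its polylogarithmic factor. Two questions are left open. Can it be made deterministic and worst-case? And can the dependence on $p(x)$ be removed by representing the tree implicitly?

%----------------------------------------------------------------------
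\end{document}
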